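\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{defn}[equation]{Definition}
\newtheorem{defns}[equation]{Definitions}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\iso}{\cong}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\ov}{\overline}
\newcommand{\Case}[2]{\par\medskip\noindent\textbf{Case #1.} \emph{#2}}

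\begin{document}

\title{On minimal non-CCA groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is CCA if its connected Cayley graphs have no colour-preserving automorphisms other than affine maps. Hujdurovi\'c, Kutnar, Morris, and Morris proved that a non-CCA group of odd order must have a section of one of two kinds. We remove the restriction on the order, by finding all of the non-CCA groups whose proper sections are CCA. The list includes two infinite families of nonsolvable groups. We solve the same problem for automorphisms that permute the colours, and we give a necessary and sufficient condition for a group of order not divisible by~$4$ to be CCA.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{defns}[{\cite{HKMM}}]
Let $G$ be a group and let $S = S^{-1} \subseteq G$. (Throughout, groups are finite, $e$~is the identity element, and $D_{2n}$ is dihedral of order~$2n$.)
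\begin{itemize}
\item The \emph{Cayley graph} $\Cay(G;S)$ has vertex set~$G$. For $x \in G$ and $s \in S$, it has an edge of colour $\{s,s^{-1}\}$ joining $x$ to~$xs$. Thus a permutation $\varphi$ of~$G$ is a \emph{colour-preserving automorphism} when $\varphi(xs) \in \{\varphi(x)s^{\pm1}\}$ for all such $x$ and~$s$.
\item A permutation of~$G$ is \emph{affine} if it has the form $x \mapsto \alpha(gx)$, with $g \in G$ and $\alpha \in \Aut G$.
\item A Cayley graph is \emph{CCA} if it has no non-affine colour-preserving automorphism. The group~$G$ is \emph{CCA} if this holds for all of its connected Cayley graphs.
\end{itemize}
\end{defns}

Recall that a \emph{section} of~$G$ is a quotient of a subgroup of~$G$; it is \emph{proper} if its order is less than~$|G|$. We call a non-CCA group \emph{minimal} if all of its proper sections are CCA.

The main structure theorem of Hujdurovi\'c, Kutnar, Morris, and Morris \cite[Thms.~1.3(5) and~6.8]{HKMM} concerns groups of odd order. It says that if such a group is not CCA, then one of its sections is either the nonabelian group~$G_{21}$ of order~$21$ or a ``semi-wreathed product.'' We extend this to all finite groups, with a list from which nothing can be deleted.

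\begin{notation} \label{WDefn} \leavevmode
\begin{enumerate}
\item Let $p$ be an odd prime, let $r$ be a prime, and let $a \ge 0$, with $a = 0$ if $p = r$. Let $F = \FF_p(\zeta)$, where $\zeta$ is a root of unity of order~$r^a$, and put
$$ W(p,r,a) = F^r \rtimes \langle w \rangle, \quad \text{where } w(x_1,\ldots,x_r) = (\zeta x_r, x_1, \ldots, x_{r-1}). $$
Here $w$ has order~$r^{a+1}$. (Changing~$\zeta$ amounts to changing the generator of~$\langle w \rangle$.) This is a semi-wreathed product in the sense of \cite[Example~6.5]{HKMM}, and $W(p,r,0) = \ZZ_p \wr \ZZ_r$.
\item Let $\Pi$ consist of the numbers~$3^f$, where $f$ is an odd prime, and the primes $q \ge 5$ with $q \equiv \pm3 \pmod 8$ and $q \not\equiv \pm1 \pmod 5$.
\end{enumerate}
\end{notation}

\begin{thm}[see Corollary~\ref{ListNotCCA} and Propositions \ref{HasSection} and~\ref{Irredundant}] \label{Main}
Every non-CCA group has a section isomorphic to one of the following, and these are precisely the minimal non-CCA groups:
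\begin{enumerate}
\item \label{L-small} $\ZZ_4 \times \ZZ_2$, $Q_8$, $S_4$, and $G_{21}$;
\item \label{L-Z4} $V \rtimes \ZZ_4$, where $V$ is a nontrivial irreducible $\FF_p[\ZZ_4]$-module and $p$ is an odd prime;
\item \label{L-wr2} $\ZZ_p \wr \ZZ_2 \iso D_{2p} \times \ZZ_p$, where $p$ is an odd prime;
\item \label{L-W} $W(p,r,a)$, where $p$ and~$r$ are odd primes, $(p,r) \ne (7,3)$, and $r^a$ divides $p^{r-1}-1$;
\item \label{L-x2} $\PSL(2,q) \times \ZZ_2$, where $q \in \Pi$;
\item \label{L-x3} $\PSL(2,3^f) \times \ZZ_3$, where $f$ is an odd prime.
\end{enumerate}
\end{thm}

We refer to these as the \emph{listed} groups. There is a similar theorem for automorphisms that are allowed to rearrange the colours.

\begin{defn}[{\cite{HKMM}}]
An automorphism of a Cayley graph is \emph{colour-permuting} if it maps each colour class onto a colour class. A group is \emph{strongly CCA} if none of its connected Cayley graphs has a non-affine colour-permuting automorphism.
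\end{defn}

\begin{thm}[see Section~\ref{StrongSect}] \label{Strong}
If a group is not strongly CCA, then it has a section isomorphic either to a group in \eqref{L-small}--\eqref{L-W} of Theorem~\ref{Main}, or to $D_{4p}$ for an odd prime~$p$. None of these groups is strongly CCA, but all of their proper sections are.
\end{thm}

A CCA group can have a non-CCA section. (An example is $\ZZ_4 \times \ZZ_4$ \cite[Prop.~4.1]{HKMM}.) So a condition that is both necessary and sufficient has to be of a different kind. We obtain one for a class that includes all groups of odd order.

\begin{defns} \label{SignDefn} \leavevmode
\begin{enumerate}
\item When a group~$Q$ acts on a group~$M$, we call $x \in M$ an \emph{eigenvector} of~$Q$ if $\alpha(x) \in \{x^{\pm1}\}$ for all $\alpha \in Q$.
\item A \emph{sign system} for~$G$ is a factorization $G = MK$, with $M \normal G$ and $K \le G$, together with an elementary abelian $2$-subgroup~$Q$ of $\Aut M$, such that:
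\begin{itemize}
\item $Q$ fixes $M \cap K$ pointwise,
\item the image of~$K$ in $\Aut M$ normalizes~$Q$, but does not centralize it, and
\item $M$ is generated by eigenvectors of~$Q$ that have odd order.
\end{itemize}
(The last condition is automatic if $|M|$ is odd, by Lemma~\ref{Coprime}.)
\item $G$ is of \emph{Heawood type} if it is a subgroup of a group $A = GX$, with $X \normal A$, such that:
\begin{itemize}
\item $X/N \iso \PSL(2,7)^n$ for some $n \ge 1$ and some $N \normal X$ of odd order, and
\item $|G \cap X|$ is odd and $|X : G \cap X|$ is a power of~$2$.
\end{itemize}
\end{enumerate}
\end{defns}

\begin{thm}[see Section~\ref{Not4Sect}] \label{Iff} \leavevmode
\begin{enumerate}
\item \label{Iff-not4} If $|G|$ is not divisible by~$4$, then $G$ is non-CCA if and only if it has a sign system or is of Heawood type.
\item \label{Iff-no4} Suppose $G$ has no element of order~$4$, and no quotient of~$G$ has a normal subgroup $(G_{21})^n$ with $n \ge 1$. Then $G$ is non-CCA if and only if it has a sign system.
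\end{enumerate}
\end{thm}

\begin{rems} \leavevmode
\begin{enumerate}
\item Non-CCA groups of odd square-free order were characterized by Dobson, Hujdurovi\'c, Kutnar, and Morris~\cite{DHKM}. Morgan, Morris, and Verret~\cite{MMV-Sylow} extended this to groups of order not divisible by~$4$ whose Sylow subgroups are all cyclic. Those papers also describe the non-CCA graphs, which we do not, but Theorem~\ref{Iff}\eqref{Iff-not4} needs no assumption on the Sylow subgroups of odd order. The name ``Heawood type'' refers to the description of a non-CCA graph on~$G_{21}$ as the line graph of the Heawood graph \cite[Example~4.8]{MMV-Sylow}.

\item The CCA simple groups are exactly the simple groups without elements of order~$4$ \cite{MMV-simple}. Since a simple group cannot have a sign system, Theorem~\ref{Iff}\eqref{Iff-no4} contains one direction of this. For abelian groups, the CCA property of each individual Cayley graph is decided in~\cite{AM-abelian}. Colour-permuting automorphisms in odd or square-free order are described in~\cite{Morris}.

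\item The groups in \eqref{L-small}--\eqref{L-W} of Theorem~\ref{Main} are non-CCA by constructions in~\cite{HKMM}. The infinite families \eqref{L-x2} and~\eqref{L-x3} appear to be new, although their smallest member $A_5 \times \ZZ_2$ is within the range of the computations reported in~\cite{FullerMorris}.

\item Theorems \ref{Main} and~\ref{Strong} apply to all finite groups. However, we do not have a necessary and sufficient condition for an arbitrary group of order divisible by~$4$ to be CCA.

\item Like the proof of \cite[Thm.~6.8]{HKMM}, our proofs rely on the Classification of Finite Simple Groups. It enters through a theorem of Guralnick.
\end{enumerate}
\end{rems}

\section{Examples of non-CCA groups}

\begin{rem} \label{Basic}
We identify each element of~$G$ with the corresponding left translation, so $G$ is a regular subgroup of the group~$\A^0$ of colour-preserving automorphisms of $\Cay(G;S)$. The following facts from \cite[Rem.~6.2 and Lems.~6.3 and~6.11]{HKMM} will be used freely.
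\begin{itemize}
\item The affine maps are the permutations that normalize~$G$, and those that fix~$e$ are the group automorphisms.
\item If $\Cay(G;S)$ is connected, then the stabilizer of a vertex in~$\A^0$ is a $2$-group.
\item To decide whether $G$ is CCA, or strongly CCA, it suffices to consider generating sets whose elements have prime-power order.
\end{itemize}
\end{rem}

We also need standard facts about coprime action and about $\PSL(2,q)$.

\begin{lem}[see {\cite[Chaps.~5 and~6]{Gorenstein}}] \label{Coprime}
Let $E$ be a $2$-group and let $N$ be a group of odd order.
\begin{enumerate}
\item \label{Coprime-gen} If $E$ is elementary abelian and acts on~$N$, then $N$ is generated by the subgroups $C_N(E_0)$ with $|E:E_0| \le 2$. Each of these is generated by eigenvectors of~$E$.
\item \label{Coprime-sect} If $E$ acts nontrivially on~$N$, then it acts irreducibly and nontrivially on some $E$-invariant elementary abelian section of~$N$.
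\item \label{Coprime-norm} If $E \le X$ and $N \normal X$, then $N_X(E)$ maps onto $N_{X/N}(EN/N)$.
\end{enumerate}
\end{lem}

\begin{lem}[see {\cite[\S II.8]{Huppert} and \cite[\S3.3]{Wilson}}] \label{PSL}
Let $L = \PSL(2,q)$, where $q = p^f \ge 4$ and $p$ is prime, and let $d = \gcd(2,q-1)$.
\begin{enumerate}
\item \label{PSL-gen} $L$ has dihedral subgroups of both orders $2(q \pm 1)/d$. Also, $\Aut L$ is the extension of $\PGL(2,q)$ by the field automorphisms, and $\Out L \iso \ZZ_d \times \ZZ_f$.
\item \label{PSL-even} If $q$ is even, then the centralizer in~$L$ of any involution of~$L$ is a $2$-group.
\item \label{PSL-odd} If $q \equiv \pm 3 \pmod 8$, then $f$ is odd, the Sylow $2$-subgroups of~$L$ are four-groups with normalizer~$A_4$, and those of $\PGL(2,q)$ are isomorphic to~$D_8$. For each involution $t \in \PGL(2,q)$, the group $C_L(t)$ is dihedral of order $q \pm 1$, and this order is divisible by~$4$ exactly when $t \in L$.
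\item \label{PSL-Pi} If $q \in \Pi$, then each proper subgroup of~$L$ lies in a Borel subgroup $\FF_q \rtimes \ZZ_{(q-1)/2}$, a dihedral group of order $q \pm 1$, or a copy of~$A_4$. In particular, nonabelian dihedral subgroups of order $q \pm 1$ are maximal.
\item \label{PSL-sub} If $q \equiv \pm3 \pmod 8$, then $L$ contains $\PSL(2,q_0)$ for some $q_0 \in \Pi$. One may take $q_0$ to be a power of~$3$ if $p = 3$, to be~$5$ if $p \equiv \pm1 \pmod 5$, and to be~$p$ otherwise.
\item \label{PSL-7} If $q = 7$, then a Sylow $2$-subgroup of~$L$ is isomorphic to~$D_8$. The normalizers in~$L$ of its two four-subgroups are copies of~$S_4$ that together generate~$L$.
\end{enumerate}
\end{lem}

The first construction is essentially that of \cite[Prop.~3.3 and Rem.~3.4]{HKMM}.

\begin{prop} \label{SignNotCCA}
A group with a sign system is not CCA.
\end{prop}

\begin{proof}
Let $(M,K,Q)$ be a sign system for~$G$. The set~$\Sigma$ of eigenvectors of~$Q$ generates~$M$, and is closed under inverses and under conjugation by~$K$. Choose $\alpha \in Q$ that is not centralized by~$K$, and put $\varphi(mk) = \alpha(m)k$ for $m \in M$ and $k \in K$. This is a well-defined permutation, because $\alpha$ fixes $M \cap K$ pointwise. It commutes with right multiplication by~$K$, and for $s \in \Sigma$ we have
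$$ \varphi(mks) = \alpha(m)\,\alpha(ksk^{-1})\,k = \alpha(m)\,k s^{\pm1} = \varphi(mk)\,s^{\pm1}. $$
So $\varphi$ preserves the colours of the connected graph $\Cay(G; \Sigma \cup K)$. It fixes~$e$, but is not a group automorphism, since $\alpha(kmk^{-1}) \ne k\alpha(m)k^{-1}$ for some $m$ and~$k$.
\end{proof}

\begin{cor} \label{ListNotCCA}
No listed group is CCA.
\end{cor}

\begin{proof}
\eqref{L-small} See \cite[Examples 2.2 and~2.3, and the proof of Prop.~7.3]{HKMM}.

\eqref{L-Z4} Let $t$ generate~$\ZZ_4$. By irreducibility, $t^2$ either centralizes or inverts~$V$. In the first case the group is dicyclic of order~$4p$, so it is not CCA \cite[Cor.~2.8]{HKMM}. In the second, follow \cite[Prop.~2.5]{HKMM}: let $\varphi$ be the identity on $V\langle t^2 \rangle$, and right multiplication by~$t^2$ on the other coset. This preserves the colours of the Cayley graph with connection set $V \cup \{t^{\pm1}\}$. It is not a group automorphism, because it fixes~$V$ pointwise and sends $t$ to~$t^{-1}$, which acts differently on~$V$.

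\eqref{L-wr2}, \eqref{L-W} A sign system for $W(p,r,a)$ is given by $M = F^r$, $K = \langle w \rangle$, and the group~$Q$ of diagonal matrices with entries~$\pm1$.

\eqref{L-x2}, \eqref{L-x3} Write the group as $L \times \langle c \rangle$, where $L = \PSL(2,q)$ and $|c| = r \in \{2,3\}$. We will find a four-group $Q \le \PGL(2,q)$, and an element $u \in L$ of order~$r$ that normalizes~$Q$ without centralizing it, such that the subgroup~$L_0$ generated by the odd-order eigenvectors of~$Q$ is all of~$L$. Then $(L, \langle uc \rangle, Q)$ is a sign system. Since $Q$ normalizes~$L_0$ and $L$ is simple, it is enough to show that $L_0(Q \cap L) = L$.

If $r = 2$, let $D$ be a Sylow $2$-subgroup of $\PGL(2,q)$. Let $Q = \{e,z,t_1,t_2\}$ be its four-subgroup other than $D \cap L$, where $z \in L$, and let $u \in (D \cap L) \smallsetminus Q$. Then $u$ interchanges $t_1$ and~$t_2$. We have $C_L(t_i) = R_i \rtimes \langle z \rangle$, where $R_i$ is a nontrivial cyclic group of odd order that is inverted by~$z$. Thus $R_i \le L_0$. Also $R_1 \ne R_2$, since $t_2 = zt_1$ inverts~$R_1$. So $L_0\langle z \rangle$ contains two different maximal subgroups of~$L$.

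If $r = 3$, let $Q$ be a Sylow $2$-subgroup of~$L$, and take $u$ of order~$3$ in $N_L(Q)$. For each involution $z \in Q$, the dihedral group $C_L(z)$ is $R_z \rtimes Q$, where $R_z$ is cyclic of odd order $(q+1)/4 > 1$. Again $R_z \le L_0$. These three maximal subgroups have different centres, and all lie in~$L_0Q$.
\end{proof}

\begin{prop} \label{HeawoodNotCCA}
A group of Heawood type is not CCA.
\end{prop}

\begin{proof}
Use the notation of Definitions~\ref{SignDefn}. Let $M = G \cap X$, and let $P$ be a Sylow $2$-subgroup of~$X$. Then $X = MP$, $A = GP$, and $G \cap P = \{e\}$. By identifying $g$ with~$gP$, we obtain an action of~$A$ on~$G$ that extends the action by left translations. It is faithful, since $X$ has no nontrivial normal $2$-subgroup. Also, $G$ is not normal in~$A$, since $MN/N$ is not normal in~$X/N$.

Let $S$ be the set of all $s \in G$, such that $P$ stabilizes the set of vertices $\{s,s^{-1}\}$. For such~$s$, the edge $\{e,s\}$ has the same orbit under $A = GP$ as under~$G$, so $A$ preserves the colours of $\Cay(G;S)$. It remains to show that this graph is connected. Equivalently, we show that the stabilizer $A_0 = \langle S \rangle P$ of the component containing~$e$ is all of~$A$. We have $N_A(P) = N_G(P)P \le A_0$, and $A = X N_A(P)$ by the Frattini argument. So it suffices to show that $X_0 = X \cap A_0$ is equal to~$X$.

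Let $R$ have index~$2$ in~$P$. Then $N_X(R) = N_M(R)P$ contains $N_M(R)R$ with index~$2$, so $P/R$ acts on the odd-order group $N_M(R)R/R \iso N_M(R)$. If $s \in N_M(R)$ represents an eigenvector, then $\varphi s P = s^{\pm1}P$ for all $\varphi \in P$, so $s \in S$. Hence Lemma~\ref{Coprime}\eqref{Coprime-gen} gives
\begin{equation} \label{NXR}
N_X(R) \le X_0 \quad \text{whenever $|P:R| \le 2$}.
\end{equation}

Write $P = P_1 \times \cdots \times P_n$, where $P_i \iso D_8$ maps into the $i$th factor of~$X/N$. Apply~\eqref{NXR} to the subgroups obtained by replacing one~$P_i$ with one of its four-subgroups. Lemmas \ref{Coprime}\eqref{Coprime-norm} and~\ref{PSL}\eqref{PSL-7} then show that $X_0N = X$.

Finally, we show $N \le X_0$. The elementary abelian group $P/\Phi(P)$ acts on $C_N(\Phi(P))$, so \eqref{NXR} and Lemma~\ref{Coprime}\eqref{Coprime-gen} give $C_N(\Phi(P)) \le X_0$. Choose a four-subgroup~$E_i$ of each~$P_i$, and let $E = E_1 \times \cdots \times E_n$. Since $X_0$ maps onto $X/N$ with a kernel of odd order, $N_{X_0}(E)$ maps onto $N_{X/N}(EN/N) \iso (S_4)^n$. It is therefore transitive on the subgroups $\langle y_1,\ldots,y_n \rangle$ with $e \ne y_i \in E_i$. One of these is~$\Phi(P)$, and every subgroup~$E_0$ of index at most~$2$ in~$E$ contains one of them. So $C_N(E_0) \le X_0$, and these centralizers generate~$N$.
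\end{proof}

\section{Generators of odd order or order two} \label{GenSect}

\begin{notation}
In this section:
\begin{itemize}
\item $\Cay(G;S)$ is connected, and each element of~$S$ has odd order or order~$2$.
\item $A$ is a group with $G \le A \le \A^0$, and $Y_e$ is the stabilizer of~$e$ in a subgroup~$Y$ of~$A$.
\item $P = A_e$, so $A = GP$ and $G \cap P = \{e\}$.
\item $X$ is the normal closure of~$P$ in~$A$, and $K = N_G(P)$.
\item $\Sigma$ consists of the $K$-conjugates of those $s \in S$ that, as vertices, are moved by~$P$, and $M = \langle \Sigma \rangle$.
\item $P_s$ is the stabilizer in~$P$ of the vertex $s \in S$, so $|P:P_s| \le 2$.
\end{itemize}
\end{notation}

The setwise stabilizer in~$A$ of the monochromatic cycle (or edge) $\langle s \rangle$ is $\langle s \rangle P$, and its pointwise stabilizer is~$P_s$. Thus $P_s \normal \langle s \rangle P$.

\begin{lem} \label{Frattini}
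Let $Y \normal A$.
\begin{enumerate}
\item \label{Frattini-s} If $Y_e$ fixes the vertex $s \in S$, then $s$ normalizes~$Y_e$. Otherwise, $s$ has odd order and belongs to~$Y$.
\item \label{Frattini-sub} $GY_e$ is a subgroup of~$A$.
\item \label{Frattini-X} $M \normal G$, $G = MK$, and $X = MP$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{Frattini-s} The stabilizer of~$s$ in~$Y$ is $sY_es^{-1}$, which gives the first assertion. Otherwise, some $\varphi \in Y_e$ has $\varphi(s) = s^{-1} \ne s$, so $|s|$ is odd. The element $s \varphi s$ of~$A$ fixes~$e$, so its order is a power of~$2$. It is congruent to~$s^2$ modulo~$Y$. Hence $s^2 \in Y$, and so $s \in Y$.

\eqref{Frattini-sub} Let $\varphi \in Y_e$ and $s \in S$, and write $\varphi(s) = s^\epsilon$, with $\epsilon = 1$ if $\varphi$ fixes~$s$. Then $s^{-\epsilon}\varphi s$ fixes~$e$, and it lies in~$Y$ by~\eqref{Frattini-s}. So $GY_e$ is closed under right multiplication by~$S$, as well as by~$Y_e$.

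\eqref{Frattini-X} Taking $Y = X$ in~\eqref{Frattini-s} gives $S \subseteq \Sigma \cup K$ and $M \le X$. Since $K$ normalizes~$M$, we obtain $M \normal G = MK$. Since $K$ normalizes~$P$, we have $Px \subseteq xP \cup x^{-1}P$ for every $x \in \Sigma$, so $MP$ is a subgroup. It is normalized by~$K$, and therefore by $A = MKP$. As $P \le MP \le X$, it equals~$X$.
\end{proof}

\begin{prop} \label{ElemAbel}
If $P$ is elementary abelian and $G$ is not normal in~$A$, then $G$ has a sign system.
\end{prop}

\begin{proof}
Suppose $s \in S$ is moved by $\varphi \in P$. The centralizer of~$P_s$ in $\langle s \rangle P$ is a normal subgroup that contains~$P$. In particular, it contains $\varphi$ and $s\varphi s$, so it contains~$s^2$, and hence~$s$. Thus $\langle s \rangle$ is characteristic in the subgroup $\langle s \rangle \times P_s$ of index~$2$ in $\langle s \rangle P$, so $P$ normalizes~$\langle s \rangle$. For $\psi \in P$, the translation $\psi s \psi^{-1}$ takes $e$ to $\psi(s) \in \{s^{\pm1}\}$, so it is~$s^{\pm1}$. It follows that $P$ normalizes~$M$, and that $\Sigma$ consists of odd-order eigenvectors for the conjugation action of~$P$.

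The group $C_P(M)$ is normalized by $M$, $K$, and~$P$, and fixes a vertex, so it is trivial. Hence $P$ is isomorphic to its image~$Q$ in $\Aut M$. We have $[M \cap K, P] \le M \cap P = \{e\}$. Finally, $K$ does not centralize~$P$, since $P$ does not normalize $G = MK$. So $(M,K,Q)$ is a sign system.
\end{proof}

When $P$ is not elementary abelian, we use the following theorem, as was done for simple~$G$ in~\cite{MMV-simple}.

\begin{thm}[Guralnick {\cite[Thm.~1]{Guralnick}}] \label{Gur}
Suppose $B$ is a proper subgroup of $2$-power index in a nonabelian simple group~$L$. Then either $L \iso A_{2^m}$ and $B \iso A_{2^m-1}$ with $m \ge 3$, or $L \iso \PSL(2,p)$ for a Mersenne prime $p \ge 7$ and $B$ is a Borel subgroup.
\end{thm}

\begin{prop} \label{Dichotomy}
Assume that
\begin{itemize}
\item no nonabelian simple section of~$G$ has an element of order~$4$, and
\item $A$ is minimal among the subgroups of~$\A^0$ that contain~$G$ as a non-normal subgroup.
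\end{itemize}
Then:
\begin{enumerate}
\item \label{Dich-Y} If $Y \normal A$ and $Y < X$, then $Y_e$ normalizes~$G$, and $Y \cap \Phi(P) = \{e\}$.
\item \label{Dich-7} If $P$ is not elementary abelian, then there is such a~$Y$ with $X/Y \iso \PSL(2,7)^n$, and $GY/Y$ has a normal subgroup isomorphic to $(G_{21})^n$.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{Dich-Y} Since $Y$ does not contain~$P$, Lemma~\ref{Frattini}\eqref{Frattini-sub} shows that $GY_e$ is a proper subgroup of~$A$. By minimality, $Y_e$ normalizes~$G$, so it consists of group automorphisms. The Frattini subgroup $\Phi(P)$ lies in every~$P_s$, so it fixes a generating set of~$G$ pointwise. Therefore $Y_e \cap \Phi(P)$ is trivial.

\eqref{Dich-7} Choose $Y$ so that $X/Y$ is a chief factor of~$A$, and use bars for images in~$A/Y$. By~\eqref{Dich-Y}, the group $\ov P$ is not elementary abelian. So $\ov X = L_1 \times \cdots \times L_n$, where the~$L_i$ are isomorphic nonabelian simple groups that have elements of order~$4$. By assumption, $B_i = L_i \cap \ov G$ is a proper subgroup of~$L_i$. Its index divides $|\ov A : \ov G|$, because $L_i$ is subnormal, so Theorem~\ref{Gur} applies. The first alternative is impossible, since $A_{2^m-1}$ is simple and has elements of order~$4$. Thus $L_i \iso \PSL(2,p)$, and $B_i$ is self-normalizing of odd order $p(p-1)/2$. Since $\ov G \cap \ov X$ normalizes each~$B_i$, it is $B_1 \times \cdots \times B_n$. So we need only prove $p = 7$. For this we adapt Case~2 of the proof of \cite[Thm.~6.8]{HKMM}.

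Suppose $p \ge 31$. Since $\ov X = \ov M\,\ov P$ and $|\ov M|$ is odd, $\ov P$ is a Sylow $2$-subgroup of~$\ov X$. So $\ov P \cap L_i$ is dihedral of order $p+1$. It has a unique cyclic subgroup~$C_i$ of order~$4$, and $C_i \le \Phi(\ov P)$. The group $C = C_1 \times \cdots \times C_n$ is normalized by $\ov P$ and~$\ov K$. If $s \in S \smallsetminus K$, then $s \in X$, so $\ov s$ normalizes each~$L_i$. It therefore normalizes $\ov{P_s} \cap L_i$, whose only cyclic subgroup of order~$4$ is~$C_i$. We conclude that $C \normal \ov A$, which is impossible because $\ov X$ is a minimal normal subgroup.
\end{proof}

\section{Groups of order not divisible by four} \label{Not4Sect}

\begin{proof}[Proof of Theorem~\ref{Iff}]
($\Leftarrow$) Propositions \ref{SignNotCCA} and~\ref{HeawoodNotCCA}.

\smallskip
($\Rightarrow$) In both parts, $G$ has no element of order~$4$. By Remark~\ref{Basic}, it has a connected non-CCA Cayley graph of the kind considered in Section~\ref{GenSect}. Choose $A$ as in Proposition~\ref{Dichotomy}. If $P$ is elementary abelian, then Proposition~\ref{ElemAbel} provides a sign system. Otherwise, let $Y$ be as in Proposition~\ref{Dichotomy}\eqref{Dich-7}. This case is excluded by the hypothesis of~\eqref{Iff-no4}, so we may assume $4 \nmid |G|$. We will show that $G$ is of Heawood type.

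The elements of odd order in~$G$ form a subgroup, so $|M|$ is odd. Since $X = MP$, we have $G \cap X = M$, and $P$ is a Sylow $2$-subgroup of~$X$. Also $A = GX$. So it only remains to show that $|Y|$ is odd.

Let $N = Y \cap G = Y \cap M$. Since $M$ and~$P$ are complementary Hall subgroups of~$X$, we have $Y = NY_e$. By Proposition~\ref{Dichotomy}\eqref{Dich-Y}, $N$ is a normal Hall subgroup of~$Y$, so $N \normal A$. The same result gives
$$ [Y_e, M] \le Y \cap G = N \quad \text{and} \quad [Y_e,P] \le Y \cap \Phi(P) = \{e\}. $$
So $Y/N$ is central in~$X/N$.

Furthermore, $X$ is perfect. Indeed, $X' \cap P$ is a Sylow $2$-subgroup of~$X'$, and $X'$ maps onto~$X/Y$, so $X' \cap P$ is nonabelian. It therefore meets $\Phi(P)$ nontrivially, and Proposition~\ref{Dichotomy}\eqref{Dich-Y} forces $X' = X$.

Hence the transfer $X/N \to P/P'$ is trivial. For $y \in Y_e$, it sends the central element~$yN$ to $y^mP'$, where $m = |X:PN|$ is odd. So $Y_e \le Y \cap P' = \{e\}$, and $Y = N$ has odd order.
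\end{proof}

\section{Groups with a sign system}

We now find a listed section in a group with a sign system. Two lemmas are needed first.

\begin{lem} \label{WHas}
Every group $W(p,r,a)$ has a listed subgroup.
\end{lem}

\begin{proof}
Suppose the group is not itself listed. If $r = 2$, then $a \ge 1$, so a subgroup of order~$4$ in~$\langle w \rangle$ acts faithfully on~$F^2$. Maschke's Theorem yields a subgroup of type~\eqref{L-Z4}. If $(p,r) = (7,3)$, then an element of order~$3$ in~$\langle w \rangle$ is diagonalizable over~$\FF_7$, so it generates a copy of~$G_{21}$ with a suitable vector.

Otherwise, $r$ is odd, $r \ne p$, and the exact power~$r^b$ of~$r$ in $p^{r-1}-1$ satisfies $1 \le b < a$. Let $\xi \in \langle \zeta \rangle$ have order~$r^{b+1}$. Then $\FF_{p^{r-1}}$ contains~$\xi^r$ but not~$\xi$. Since $\FF_p(\xi^r)$ contains the $r$th roots of unity, $\xi$ has degree~$r$ over it. Thus $\FF_p(\xi) = \bigoplus_{i=0}^{r-1} \xi^i\,\FF_p(\xi^r)$, which shows that $\FF_p(\xi) \rtimes \langle \xi \rangle$ is the listed group $W(p,r,b)$. It embeds in $W(p,r,a)$, because $w^r$ is the scalar~$\zeta$.
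\end{proof}

\begin{lem} \label{SimpleSect}
Suppose that
\begin{itemize}
\item $G$ has no element of order~$4$,
\item no section of~$G$ is $G_{21}$, or $\ZZ_\ell \wr \ZZ_2$ for an odd prime~$\ell$, and
\item $V$ is a nonabelian, characteristically simple section of~$G$.
\end{itemize}
Then $V \iso \PSL(2,q)$, where $q \ge 4$ is even or $q \equiv \pm3 \pmod 8$, and $V$ contains $D_{2\ell}$ for some odd prime~$\ell$. Any section of~$G$ that contains~$V$ with index~$2$ is isomorphic to $V \times \ZZ_2$.
\end{lem}

\begin{proof}
Write $V = L^m$, with $L$ simple. The Sylow $2$-subgroups of~$L$ are abelian. By Walter's Theorem \cite{Walter,Bombieri}, $L$ is either one of the stated groups $\PSL(2,q)$, the Janko group~$J_1$, or a Ree group ${}^2G_2(3^{2j+1})$. In the last two cases, the normalizer of a Sylow $2$-subgroup is $(\ZZ_2)^3 \rtimes G_{21}$, contrary to our assumption. So $L = \PSL(2,q)$. For these~$q$, the number $q+1$ has an odd prime divisor~$\ell$, so $L$ contains~$D_{2\ell}$. Then $L \times L$ contains $D_{2\ell} \times \ZZ_\ell \iso \ZZ_\ell \wr \ZZ_2$, so $m = 1$.

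Let $H$ be a section with $|H:V| = 2$. If $H \not\iso V \times \ZZ_2$, then $H$ embeds in $\Aut V$. For odd~$q$, this means $H \iso \PGL(2,q)$. For even~$q$, it means $H$ contains a field automorphism of order~$2$, which acts nontrivially on the unitriangular subgroup. Either way, the Sylow $2$-subgroups of~$H$ are nonabelian, so $G$ has an element of order~$4$. This is a contradiction.
\end{proof}

\begin{prop} \label{SignHas}
Assume $G$ is solvable or has no element of order~$4$. If $G$ has a sign system, then it has a listed section.
\end{prop}

\begin{proof}
Let $(M,K,Q)$ be a sign system. Each nontrivial eigenvector~$x$ of odd order has a \emph{weight}, namely the homomorphism $\chi \colon Q \to \{\pm1\}$ with $\alpha(x) = x^{\chi(\alpha)}$. The group~$K$ acts on the dual group of~$Q$, and the weight of $kxk^{-1}$ is~$k\chi$. The weights generate the dual group, because these eigenvectors generate~$M$. Since $K$ does not centralize~$Q$, we may choose $x$, with weight~$\chi$, and $k \in K$, so that $k\chi \ne \chi$. After replacing $k$ with a power, we may assume that the $\langle k \rangle$-orbit of~$\chi$ has prime length~$r$, and that $|k|$ is a power of~$r$. Note that $k \notin M$, for otherwise $Q$ would fix~$k$, and $kxk^{-1}$ would have weight~$\chi$.

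The subgroup $M_1 = \langle\, k^ixk^{-i} \mid i \in \ZZ \,\rangle$ is invariant under $Q$ and~$k$. Let $M_0$ be maximal among its proper normal subgroups that are invariant under $Q$ and~$k$, and put
$$ V = M_1/M_0 \quad \text{and} \quad H = M_1\langle k \rangle/M_0. $$
Then $V$ is characteristically simple, the image~$\ov x$ of~$x$ in~$V$ is nontrivial, and $H/V$ is a nontrivial cyclic $r$-group.

\Case{1}{Assume $V$ is abelian.}
Then $V$ is a vector space over~$\FF_p$ for an odd prime~$p$. It is the direct sum of the eigenspaces of~$Q$ for the $r$ nontrivial weights~$k^i\chi$, and $k$ permutes these cyclically. In particular $C_V(Q)$ is trivial. Since $Q$ fixes $M_1 \cap \langle k \rangle$ pointwise, this shows $H = V \rtimes \langle \ov k \rangle$. Let $U$ be a minimal nonzero $k^r$-invariant subspace of the $\chi$-eigenspace. We may identify~$U$ with a field $\FF_p(\zeta)$ on which $k^r$ acts as multiplication by~$\zeta$, and the order of~$\zeta$ is some power~$r^a$. Then $\langle U, \ov k \rangle$ has $W(p,r,a)$ as a quotient, so Lemma~\ref{WHas} applies.

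\Case{2}{Assume $V$ is nonabelian.}
Then $G$ has no element of order~$4$, and we may assume Lemma~\ref{SimpleSect} applies. So $V = \PSL(2,q)$, with $q = p^f$. Let $\ov Q$ be the image of~$Q$ in $\Aut V$. The distinct weights $\chi$ and~$k\chi$ factor through~$\ov Q$, since $\ov x$ is nontrivial. Hence $k$ induces a nontrivial automorphism of~$\ov Q$ of $r$-power order, and $|\ov Q| \ge 4$. Let $H_1$ be the subgroup of~$H$ that contains~$V$ with index~$r$.

Suppose $q$ is even. The kernel of~$\chi$ in~$\ov Q$ fixes~$\ov x$, so it meets~$V$ trivially, by Lemma~\ref{PSL}\eqref{PSL-even}. This nontrivial kernel therefore embeds in $\Out V \iso \ZZ_f$. So $f$ is even, $|\ov Q| = 4$, and $|\ov Q \cap V| = 2$. Since $k$ normalizes $\ov Q \cap V$, we must have $r = 2$. Then $H_1 \iso V \times \ZZ_2$ contains $\PSL(2,4) \times \ZZ_2 \iso \PSL(2,5) \times \ZZ_2$, which is listed.

Now suppose $q$ is odd. The Sylow $2$-subgroups of $\Aut V$ are copies of~$D_8$, so $|\ov Q| = 4$ and $r \in \{2,3\}$. There are three possibilities.
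\begin{itemize}
\item If $r = 2$, then $H_1 \iso V \times \ZZ_2$ has a subgroup of type~\eqref{L-x2}, by Lemma~\ref{PSL}\eqref{PSL-sub}.
\item If $H_1 \iso V \times \ZZ_3$, then the same lemma gives a subgroup of type~\eqref{L-x3} when $p = 3$. When $p \ne 3$, the group~$V$ contains~$D_6$, so $H_1$ contains $\ZZ_3 \wr \ZZ_2$.
\item Otherwise, $r = 3$ and $H_1$ embeds in $\Aut V$, so $H_1$ contains a field automorphism~$\sigma$ of order~$3$. By the Normal Basis Theorem, some $\theta \in \FF_q$ has $\theta$, $\sigma(\theta)$, $\sigma^2(\theta)$ linearly independent over~$\FF_p$. The corresponding unitriangular matrices, together with~$\sigma$, generate $W(p,3,0)$, so Lemma~\ref{WHas} applies. \qedhere
\end{itemize}
\end{proof}

\section{Groups with an element of order four}

\begin{lem} \label{Sylow}
Suppose $G$ has an element of order~$4$, but has no listed section. Then $G = O \rtimes T$, where $|O|$ is odd and $T$ is a cyclic or dihedral $2$-group. Furthermore, the largest cyclic subgroup~$C$ of~$T$ centralizes~$O$.
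\end{lem}

\begin{proof}
Let $T$ be a Sylow $2$-subgroup, and let $x \in T$ have order~$4$. If $T$ has no normal four-subgroup, then it is cyclic, dihedral, semidihedral, or generalized quaternion \cite[Thm.~5.4.10]{Gorenstein}, and the last two contain~$Q_8$. If $T$ has a normal four-subgroup, let $U$ be its centralizer in~$T$, so $|T:U| \le 2$. Since $T$ does not contain $\ZZ_4 \times \ZZ_2$, the group~$U$ is elementary abelian, and $C_U(x) = \langle x^2 \rangle$. As $x$ acts on~$U$ with order~$2$, we have $|U| \le |C_U(x)|^2 = 4$, so $T \iso D_8$. Thus $T$ is cyclic or dihedral.

Suppose $G$ has no normal $2$-complement. By Frobenius's Theorem \cite[Thm.~7.4.5]{Gorenstein}, $N_G(E)/C_G(E)$ fails to be a $2$-group for some $E \le T$. The automorphism groups of cyclic $2$-groups and of nonabelian dihedral $2$-groups are $2$-groups. So $E$ is a four-group and $T$ is dihedral. In any Sylow $2$-subgroup containing it, $E$ is self-centralizing and has a normalizer of order~$8$. Hence $N_G(E)/C_G(E) \iso S_3$, and $E$ is a central Sylow $2$-subgroup of~$C_G(E)$, so $C_G(E) = E \times O_1$ with $|O_1|$ odd. Then $N_G(E)/O_1$ is an extension of~$E$ by $\Aut E$, in which the normalizer of a Sylow $3$-subgroup is a complement to~$E$. So it is~$S_4$, which is a contradiction. Therefore $G = O \rtimes T$.

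If $C$ does not centralize~$O$, then it acts nontrivially on an elementary abelian section~$V$ of~$O$, by Lemma~\ref{Coprime}\eqref{Coprime-sect}. Since $|C| \ge 4$, either its image in $\Aut V$ has a subgroup of order~$4$, or the action factors through its quotient of order~$4$. In both cases $G$ has a nonabelian section $V \rtimes \ZZ_4$, and hence a section of type~\eqref{L-Z4}. This is also a contradiction.
\end{proof}

\begin{prop} \label{HasSection}
Every non-CCA group has a listed section.
\end{prop}

\begin{proof}
Let $G$ be a counterexample of least order. Choose a connected non-CCA graph $\Cay(G;S)$, such that the elements of~$S$ have prime-power order. Let $S_1$ be the set of elements of~$S$ whose order is not divisible by~$4$, and let $G_1 = \langle S_1 \rangle$.

\Case{1}{Assume $G_1 = G$.}
Deleting colours does not destroy colour-preserving automorphisms, so $\Cay(G;S_1)$ is not CCA. By Lemma~\ref{Sylow} and the Feit--Thompson Theorem, $G$ is solvable or has no element of order~$4$. So we may choose $A$ as in Proposition~\ref{Dichotomy}. Since $G_{21}$ is not a section of~$G$, the group~$P$ is elementary abelian. Propositions \ref{ElemAbel} and~\ref{SignHas} now produce a listed section, which is a contradiction.

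\Case{2}{Assume $G_1 \ne G$.}
Then Lemma~\ref{Sylow} applies. The subgroup~$C$ is normal in~$G$, so it contains every $2$-element of order at least~$4$. Let $c$ be an element of largest order in $S \smallsetminus S_1$. Then $S \smallsetminus S_1 \subseteq \langle c \rangle \normal G$, so $G = G_1\langle c \rangle$.

Let $\varphi$ be any colour-preserving automorphism of $\Cay(G;S)$ that fixes~$e$. For $s \in S$ with $s^2 \ne e$, define $\epsilon_s \colon G \to \{\pm1\}$ by $\varphi(xs) = \varphi(x)s^{\epsilon_s(x)}$. Injectivity of~$\varphi$ gives $\epsilon_c(xc) = \epsilon_c(x)$. If $s \in S_1$ has odd order greater than~$1$, then $s$ commutes with~$c$. Computing $\varphi(xsc)$ in two ways (cf.\ \cite[Lem.~3.1]{AM-abelian}) gives
$$ s^{\epsilon_s(x)} c^{\epsilon_c(xs)} = c^{\epsilon_c(x)} s^{\epsilon_s(xc)}. $$
Since the orders of $s$ and~$c$ are coprime, we obtain
\begin{equation} \label{eps}
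\epsilon_c(xs) = \epsilon_c(x) \quad \text{and} \quad \epsilon_s(xc) = \epsilon_s(x).
\end{equation}
If $s \in S_1$ is an involution, then $sc = c^\eta s$ for some $\eta \in \{\pm1\}$, so
$$ \varphi(x)\, s\, c^{\epsilon_c(xs)} = \varphi(xc^\eta s) = \varphi(x)\, c^{\eta\epsilon_c(x)} s = \varphi(x)\, s\, c^{\epsilon_c(x)}, $$
and again $\epsilon_c(xs) = \epsilon_c(x)$. Thus $\epsilon_c$ is constant.

By the minimality of~$G$, the group~$G_1$ is CCA, so $\varphi$ restricts to a group automorphism of~$G_1$. Hence each $\epsilon_s$ with $s \in S_1$ is constant on~$G_1$, and by~\eqref{eps} it is constant on $G_1\langle c \rangle = G$. So $\varphi(xs) = \varphi(x)\varphi(s)$ for all $x \in G$ and $s \in S_1 \cup \{c\}$, which means $\varphi \in \Aut G$. This contradicts the choice of~$S$.
\end{proof}

\section{Sections of the listed groups}

Together with Corollary~\ref{ListNotCCA} and Proposition~\ref{HasSection}, the next result completes the proof of Theorem~\ref{Main}.

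\begin{prop} \label{Irredundant}
No listed group is a proper section of another.
\end{prop}

\begin{proof}
Suppose $J$ is a proper section of~$G$, and both are listed. We go through the possibilities for~$G$.

\eqref{L-small}, \eqref{L-wr2} No listed group has order properly dividing $8$, $21$, or~$2p^2$. The proper sections of~$S_4$ of order at least~$8$ are $D_8$ and~$A_4$, which are not listed.

\eqref{L-Z4} Here $|G|$ divides~$4p^2$, so $J$ is of type \eqref{L-Z4} or~\eqref{L-wr2}. The first is ruled out by the irreducibility of~$V$, and the second by the fact that involutions act on~$V$ as scalars.

\eqref{L-W} If $p = r$, then $G$ is the only listed $p$-group, so assume $p \ne r$. The Sylow subgroups of~$G$ are abelian, the Sylow $p$-subgroup is normal, and $(p,r) \ne (7,3)$. So $J = W(p,r,b)$ with $b < a$. The distinguished element~$w'$ of~$J$ is the image of an $r$-element~$y$ of~$G$, and after conjugating we may assume $y \in \langle w \rangle$. Since $a \ge 1$, the subgroup of order~$r$ in~$\langle w \rangle$ consists of scalars, so $\langle y \rangle$ is faithful on every nonzero $y$-invariant section of~$F^r$. Hence $|y| = r^{b+1} \le r^a$, so $y$ is a scalar from $F \subseteq \FF_{p^{r-1}}$. The minimal polynomial of~$w'$ over~$\FF_p$ therefore has degree less than~$r$. This is impossible, since $w'$ cyclically permutes $r$ independent subspaces.

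\eqref{L-x2}, \eqref{L-x3} Write $G = L \times \ZZ_r$, with $L = \PSL(2,q)$. The only subgroups of~$G$ that project onto~$L$ are $L$ and~$G$, and $J$ is not a quotient of either. So $J$ is a section of $H \times \ZZ_r$, where $H$ is one of the subgroups in Lemma~\ref{PSL}\eqref{PSL-Pi}. Being solvable with no element of order~$4$, the group~$J$ is $G_{21}$ or some $W(\ell,m,a)$. In particular, $J'$ is a nontrivial $\ell$-group for an odd prime~$\ell$, and $J$ has a noncyclic subgroup of odd order.
\begin{itemize}
\item If $H = A_4$, then the derived subgroup of $H \times \ZZ_r$ is a $2$-group, which is a contradiction.
\item If $H$ is dihedral of order $q \pm 1$, then the elements of odd order in $H \times \ZZ_r$ form a cyclic group, which is also a contradiction.
\item If $H$ is a Borel subgroup and $q$ is prime, then $\ell = q$ and $q^2 \nmid |J|$. So $J = G_{21}$ and $q = 7$, but $7 \notin \Pi$.
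\item If $H$ is a Borel subgroup and $q = 3^f$, then $J = W(3,m,a)$. In $H \times \ZZ_r$, the Sylow $3$-subgroup is abelian and the Sylow $2$-subgroup is central. So $m$ is an odd prime divisor of $3^f-1$. The order of~$3$ modulo~$m$ is then~$f$, so $m \ge 2f+1$. But $3^m$ divides~$|J|$, whereas $3^{f+2}$ does not divide~$|G|$. \qedhere
\end{itemize}
\end{proof}

\section{Strongly CCA groups} \label{StrongSect}

We use the following results of \cite[Props.~3.2, 4.1, 5.6, and~6.4]{HKMM}. Cyclic groups, dihedral $2$-groups, and CCA groups of odd order are strongly CCA, and so is the direct product of two strongly CCA groups of coprime orders. For an odd prime~$p$, the group $D_{4p} \iso D_{2p} \times \ZZ_2$ is not strongly CCA.

\begin{proof}[Proof of Theorem~\ref{Strong}]
We know that none of the groups in the statement is strongly CCA. Also, none is a proper section of another. This follows from Proposition~\ref{Irredundant} and two observations: no listed group has order properly dividing~$4p$, and $D_{4p}$ is not a section of~$S_4$, of a $2$-group, or of a group with cyclic Sylow $2$-subgroups.

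So it suffices to show that a group~$G$ with none of these sections is strongly CCA. Each group of type \eqref{L-x2} or~\eqref{L-x3} contains some~$D_{4p}$, by Lemma~\ref{PSL}\eqref{PSL-gen}. Hence $G$ has no listed section, so $G$ and all of its subgroups are CCA.

\Case{1}{Assume $G$ has an element of order~$4$.}
Apply Lemma~\ref{Sylow}. If some $t \in T \smallsetminus C$ does not centralize~$O$, then it inverts an element of odd prime order~$p$. These two elements and the involution of~$C$ generate~$D_{4p}$, which is a contradiction. So $G = O \times T$, which is strongly CCA by the results quoted above.

\Case{2}{Assume $G$ has no element of order~$4$.}
Let $\varphi$ be a colour-permuting automorphism of a connected graph $\Cay(G;S)$, with $\varphi(e) = e$. We may assume each element of~$S$ has odd order or order~$2$. Since $G$ is CCA and $\varphi$ normalizes~$\A^0$, the group $\varphi^{-1}G\varphi$ is a regular normal subgroup of~$\A^0$. Let $x \mapsto \lambda_x$ be the restriction to~$G$ of the projection
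$$ \A^0 = (\varphi^{-1}G\varphi) \rtimes \A^0_e \to \A^0_e. $$
This is a homomorphism into a $2$-subgroup of $\Aut G$. Writing out the decomposition of the translation by~$x$ gives
\begin{equation} \label{twist}
\varphi(xy) = \varphi(x)\,\varphi\bigl(\lambda_x(y)\bigr) \quad \text{for all $x,y \in G$}.
\end{equation}
Let $M$ be the subgroup generated by all elements of odd order. Then $\lambda$ is trivial on~$M$, so $\varphi$ restricts to an automorphism of~$M$.

Suppose $\varphi \notin \Aut G$. Then $\lambda_t$ is nontrivial for some $t \in S$, so it inverts some nontrivial $s \in S$ of odd order. We have $t \notin M$, so $t$ is an involution. Since $\varphi$ permutes the colours and preserves~$M$, the element $u = \varphi(t)$ is also an involution outside~$M$. Applying~\eqref{twist} to both sides of $ts = (tst)t$ gives
\begin{equation} \label{signs}
u\,\varphi(s)^{-1}\,u = \varphi(tst).
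\end{equation}

We examine this in a characteristic section, as is done in~\cite{Morris} when the sections are cyclic. In a maximal chain of characteristic subgroups of~$M$, let $U_0 < U$ be the consecutive terms with $s \in U \smallsetminus U_0$. The group $V = U/U_0$ is characteristically simple, and both $G$ and~$\varphi$ act on it. If $V$ were nonabelian, then Lemma~\ref{SimpleSect} would show that $U\langle t \rangle/U_0 \iso V \times \ZZ_2$ contains some~$D_{4\ell}$. So $V$ is a vector space over~$\FF_p$, with $p$ odd.

No involution of~$G$ has both eigenvalues $\pm1$ on~$V$, since $\ZZ_p \times D_{2p}$ is not a section of~$G$. So $t$ and~$u$ act as scalars, and \eqref{signs} shows that these scalars are different. Replace $u$ with a conjugate that lies in a Sylow $2$-subgroup containing~$t$. This does not change its action on~$V$, and now $\langle t,u \rangle$ is a four-group. It meets~$U$ trivially, since $t,u \notin M$ and $tu$ inverts~$V$. Therefore the images of $s$, $t$, and~$u$ in $G/U_0$ generate $D_{2p} \times \ZZ_2$. This contradiction shows that $\varphi \in \Aut G$.
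\end{proof}

\begin{thebibliography}{99}

\bibitem{AM-abelian}
S.~Alimirzaei and D.~W.~Morris, Isomorphisms of abelian Cayley graphs with their natural edge-colouring, preprint, 2026, arXiv:2609.09563.

\bibitem{Bombieri}
E.~Bombieri, Thompson's problem ($\sigma^2 = 3$), \emph{Invent. Math.} \textbf{58} (1980), 77--100.

\bibitem{DHKM}
E.~Dobson, A.~Hujdurovi\'c, K.~Kutnar, and J.~Morris, On color-preserving automorphisms of Cayley graphs of odd square-free order, \emph{J. Algebraic Combin.} \textbf{45} (2017), 407--422, arXiv:1512.00239.

\bibitem{FullerMorris}
B.~Fuller and J.~Morris, Two new families of non-CCA groups, arXiv:2005.11857.

\bibitem{Gorenstein}
D.~Gorenstein, \emph{Finite Groups}, 2nd ed., Chelsea, New York, 1980.

\bibitem{Guralnick}
R.~M.~Guralnick, Subgroups of prime power index in a simple group, \emph{J. Algebra} \textbf{81} (1983), 304--311.

\bibitem{HKMM}
A.~Hujdurovi\'c, K.~Kutnar, D.~W.~Morris, and J.~Morris, On colour-preserving automorphisms of Cayley graphs, \emph{Ars Math. Contemp.} \textbf{11} (2016), 189--213, arXiv:1411.6732.

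\bibitem{Huppert}
B.~Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{MMV-Sylow}
L.~Morgan, J.~Morris, and G.~Verret, Characterising CCA Sylow cyclic groups whose order is not divisible by four, \emph{Ars Math. Contemp.} \textbf{14} (2018), 83--95, arXiv:1702.06651.

\bibitem{MMV-simple}
L.~Morgan, J.~Morris, and G.~Verret, A finite simple group is CCA if and only if it has no element of order four, \emph{J. Algebra} \textbf{569} (2021), 318--333, arXiv:1703.07905.

\bibitem{Morris}
D.~W.~Morris, Composing group automorphisms with colour-preserving automorphisms of Cayley graphs, preprint, 2026, arXiv:2609.09580.

\bibitem{Walter}
J.~H.~Walter, The characterization of finite groups with abelian Sylow $2$-subgroups, \emph{Ann. of Math.} (2) \textbf{89} (1969), 405--514.

\bibitem{Wilson}
R.~A.~Wilson, \emph{The Finite Simple Groups}, Springer, London, 2009.

\end{thebibliography}

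\end{document}
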